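\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Prog}{\operatorname{Prog}}
\newcommand{\vecb}[1]{\boldsymbol{#1}}
\newcommand{\lam}{{\vecb{\lambda}}}

\title{A short proof of the structure theorem for Lonely Runner spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J13; Secondary 11B25, 52C07}
\keywords{Lonely Runner spectra, piecewise-affine functions, primitive lattice points}

\begin{document}

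\begin{abstract}
Trakulthongchai, extending work of Jain and Kravitz, proved that every codimension-one relative Lonely Runner spectrum is, with finitely many exceptions, a translate of the set of reciprocals of finitely many arithmetic progressions. We give a short, self-contained proof of this theorem and of its generalization to rational piecewise-affine functions. Convexity of the pieces of a sublevel set yields an exact formula for the minimum on a subtorus. The primitive vectors that realize the progressions are then found without a sieve, by choosing between two candidates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lonely runners and their spectra}
Suppose that $n$ runners leave a common starting point on a circle of length one, with positive integer speeds $v_1,\ldots,v_n$. The Lonely Runner Conjecture of Wills \cite{wills} predicts a moment at which no runner is closer than $1/(n+1)$ to the start; see \cite{perarnau} for a survey.

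We use the geometric form of the problem, which goes back to Cusick \cite{cusick}. Put $\T=\R/\Z$. For a subtorus $T\subseteq\T^n$, that is, a closed connected subgroup, let $D(T)$ be its $L^\infty$-distance from $(1/2,\ldots,1/2)$, and call $T$ \emph{proper} if $D(T)<1/2$. The runners trace out a one-dimensional proper subtorus $T$, and the conjecture says that $D(T)\leq\frac12-\frac1{n+1}$.

Kravitz \cite{kravitz} proposed describing all the values of $D(T)$. His examples, and those of Fan and Sun \cite{fan}, come in families whose denominators grow linearly. Giri and Kravitz \cite{giri} traced the accumulation points of these values to subtori of higher dimension. This led Jain and Kravitz \cite{jain} to attach to each proper subtorus $U$ the \emph{relative spectra}
\[
 \cS_k(U)=\{D(T):T\subseteq U\text{ is a proper subtorus},\ \dim T=k\}.
\]

\subsection{The structure theorem}
Write $\Prog(\alpha,\beta)=\{\beta,\beta+\alpha,\beta+2\alpha,\ldots\}$. The following theorem is due to Jain and Kravitz \cite[Theorem 1.1]{jain} for $m=2$, and to Trakulthongchai in general.

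\begin{theorem}[{\cite[Theorem 1.3]{trak}}]
\label{thm:main}
For every proper subtorus $U\subseteq\T^n$ of dimension $m$, there are $R\geq0$ and $\alpha_1,\beta_1,\ldots,\alpha_R,\beta_R\in\Q_{>0}$ such that $\cS_{m-1}(U)$ differs in only finitely many elements from
\[
 \bigcup_{r=1}^R\left(D(U)+\frac1{\Prog(\alpha_r,\beta_r)}\right).
\]
\end{theorem}

Consequences for the spectra $\cS_k(\T^n)$ are drawn in \cite{trak}, and the progressions are computed for particular subtori in \cite{jain,cordella,yi}. Our purpose is to give a simpler proof.

\subsection{Piecewise-affine functions}
As observed in \cite{trak}, the theorem holds for a wider class of functions than $D$. We prove it in the same generality.

\begin{definition}
A function $f:\T^m\to\R$, viewed as a periodic function on $\R^m$, is \emph{rational piecewise-affine} if $[0,1]^m$ can be cut into finitely many full-dimensional convex polytopes with rational vertices, on each of which $f$ is affine with rational coefficients. We call these closed polytopes the \emph{pieces} of $f$.
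\end{definition}

Let $\cV_f$ be the set of minima of $f$ on the $(m-1)$-dimensional subtori of $\T^m$.

\begin{theorem}[{\cite[Theorem 1.7]{trak}}]
\label{thm:rpa}
For every $m\geq1$ and every rational piecewise-affine $f:\T^m\to\R$, there are $R\geq0$ and $\alpha_1,\beta_1,\ldots,\alpha_R,\beta_R\in\Q_{>0}$ such that $\cV_f$ differs in only finitely many elements from
\[
 \bigcup_{r=1}^R\left(\min f+\frac1{\Prog(\alpha_r,\beta_r)}\right).
\]
\end{theorem}

The proofs in \cite{jain,trak} first move the minimum onto one of finitely many circles. On each circle they derive a formula that holds beyond some threshold, and they then sort the subtori by which thresholds are passed and which circle wins. In \cite{trak} this leaves a question about primitive vectors in a general rational polyhedron. It is answered there using the decomposition theorem for polyhedra, gcds of $2\times2$ minors, an inclusion--exclusion sieve, and a bound on the number of prime factors.

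Our proof is shorter for two reasons. First, we ask when a subtorus misses a sublevel set of $f$. Convexity answers this with one exact formula (Lemma \ref{lem:formula}), which takes the place of the circles, thresholds and partition of \cite[Lemmas 2.1--2.5]{trak}. It also replaces the general polyhedron by the intersection of a cone with an affine subspace. Second, we never count primitive vectors. We write down two candidates, one of which must be primitive (Lemma \ref{lem:two}).

Several ingredients come from earlier work. Splitting into residue classes and regions of linearity is the strategy of \cite{jain,trak}. Filling out each residue class of values from a single primitive vector, along segments like \eqref{eq:segment} below, is taken from the proof of \cite[Lemma 2.7]{trak}. Lemma \ref{lem:formula} has precedents in special cases: the proof of \cite[Lemma 3.1]{trak} contains such a formula when $D(U)=0$, and Yi, Gill, Kim and Bu \cite{yi} use level sets to compute the spectra of particular two-dimensional subtori. None of these results is assumed below.

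\subsection{Preliminaries}
Both theorems are proved in Section \ref{sec:proof}. Vectors are written in boldface, and $\{x\}$ is the fractional part of $x$. A prime \emph{divides} an integer vector if it divides every coordinate, and the vector is \emph{primitive} if no prime divides it. The codimension-one subtori of $\T^m$ are the sets
\[
 H_\lam=\{\vecb x:\lam\cdot\vecb x\in\Z\},\qquad\lam\in\Z^m\text{ primitive},
\]
and we write $d(\lam)$ for the minimum of $f$ on $H_\lam$. We regard $H_\lam$ as a family of parallel hyperplanes in $\R^m$. The components of its complement are the \emph{slabs} $k<\lam\cdot\vecb x<k+1$ with $k\in\Z$, each of width $1/\|\lam\|_2$.

\section{Spectra in codimension one}
\label{sec:proof}

Fix a rational piecewise-affine $f:\T^m\to\R$. Its values at the vertices of the pieces are rational, and the least of them is $\min f$. In proving Theorem \ref{thm:rpa} we may replace $f$ by a positive integer multiple of $f-\min f$. We therefore assume that
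\[
 \min f=0\qquad\text{and}\qquad f\text{ is an integer at every vertex of every piece.}
\]
Call a vertex \emph{low} if $f=0$ there, and \emph{high} if $f\geq1$ there.

\subsection{Outline of the proof of Theorem \ref{thm:rpa}}
For $0\leq t<1$, the set where $f\leq t$ is a union of polytopes whose vertices move linearly with $t$. It misses $H_\lam$ as long as each polytope stays inside one slab, so we only need the first time at which a vertex leaves its slab. On each residue class of $\lam$, this expresses $1/d(\lam)$ as a maximum of linear forms. We then show that each form, on the primitive vectors where it attains the maximum, has an eventually periodic set of values.

\subsection{Computing the minima}
Whenever a low vertex $\vecb z$ and a high vertex $\vecb y$ belong to the same piece $P$, put
\[
 \vecb w=\frac{\vecb y-\vecb z}{f(\vecb y)}
\]
and call $(\vecb z,\vecb w)$ a \emph{pair} of $P$. For $0\leq t\leq1$, the point $\vecb z+t\vecb w$ is the point of the segment $[\vecb z,\vecb y]$ at which $f=t$.

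\begin{lemma}
\label{lem:formula}
Let $\lam\in\Z^m$ be primitive, and put $\theta_{\vecb z}=\{\lam\cdot\vecb z\}$ for each low vertex $\vecb z$. Then $d(\lam)>0$ if and only if every $\theta_{\vecb z}$ is nonzero and
\begin{equation}
\label{eq:affine}
 \lam\cdot(\vecb z-\vecb z')=\theta_{\vecb z}-\theta_{\vecb z'}
 \quad\text{whenever $\vecb z,\vecb z'$ are low vertices of the same piece.}
\end{equation}
In that case $\max(1,1/d(\lam))=\max(1,F(\lam))$, where
\begin{equation}
\label{eq:F}
 F(\lam)=\max_{(\vecb z,\vecb w)}\ \max\left(\frac{\lam\cdot\vecb w}{1-\theta_{\vecb z}},\ \frac{-\lam\cdot\vecb w}{\theta_{\vecb z}}\right).
\end{equation}
The outer maximum is over the pairs of all pieces, and is $0$ if there are none.
\end{lemma}

\begin{proof}
Let $0\leq t<1$. For a piece $P$, the set $P_t=\{\vecb x\in P:f(\vecb x)\leq t\}$ is the convex hull of the low vertices $\vecb z$ of $P$ and the points $\vecb z+t\vecb w$ given by its pairs. This is because cutting a polytope by a half-space creates new vertices only on edges.\footnote{For a direct check, write $\vecb x\in P_t$ as a convex combination $\sum a_{\vecb z}\vecb z+\sum b_{\vecb y}\vecb y$ of low and high vertices. Then $a=\sum a_{\vecb z}>0$, and $\vecb x$ is the average, with weights $a_{\vecb z}/a$, of the points $\vecb z+\sum b_{\vecb y}(\vecb y-\vecb z)$. Each of these lies in the stated hull, since $\sum b_{\vecb y}f(\vecb y)\leq t$.} Now $d(\lam)>t$ means that every $P_t$ misses $H_\lam$. By convexity, this holds if and only if, for each piece, the points just listed lie in a single slab.

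For $t=0$, this says that within each piece the numbers $\lam\cdot\vecb z$ are non-integers with a common integer part $\lam\cdot\vecb z-\theta_{\vecb z}$. That is the first assertion.

Suppose now that $d(\lam)>0$. The only remaining condition is that each $\vecb z+t\vecb w$ lies in the slab of $\vecb z$. Hence, for every $t\in[0,1)$,
\[
 t/d(\lam)<1
 \iff 0<\theta_{\vecb z}+t\,\lam\cdot\vecb w<1\text{ for all pairs }(\vecb z,\vecb w)
 \iff tF(\lam)<1.
\]
Taking the supremum of the $t\in[0,1)$ that satisfy these conditions gives the second assertion.
\end{proof}

\subsection{Finding primitive vectors}
The following observation replaces the sieve. It is a weak bound for Jacobsthal's function; much stronger ones are classical \cite{kanold}.

\begin{lemma}
\label{lem:two}
Let $N\geq2$, and let $q(N)$ be the largest prime power dividing $N$. Suppose that, for each prime $p\mid N$, at most one residue class modulo $p$ is forbidden. Then some integer $h$ with $0\leq h<2N/q(N)$ lies in no forbidden class. Moreover, $q(N)\to\infty$ as $N\to\infty$.
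\end{lemma}

\begin{proof}
Let $p_0$ be the prime dividing $q(N)$ and put $N'=N/q(N)$, so that $p_0\nmid N'$. By the Chinese remainder theorem, some integer $h_0\in[0,N')$ is allowed modulo every prime factor of $N'$, and then so is $h_0+N'$. These two integers differ modulo $p_0$, so one of them is also allowed modulo $p_0$. The last assertion holds because $N$ divides $q(N)!$.
\end{proof}

\begin{lemma}
\label{lem:values}
Let $\ell,\varphi_1,\ldots,\varphi_J$ be rational linear forms on $\R^m$, let $C$ be the cone on which all $\varphi_j\geq0$, and let $X$ be the solution set of finitely many rational linear equations, not necessarily homogeneous. Let $S$ be the set of primitive vectors of $X\cap C$ in a given residue class modulo an integer $M\geq1$. Then the set $E$ of positive values of $\ell$ on $S$ is the union of a finite set and finitely many progressions $\Prog(\alpha,\beta)$ with $\alpha,\beta\in\Q_{>0}$.
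\end{lemma}

\begin{proof}
After scaling, all the forms and equations have integer coefficients. We may assume that $E$ is infinite. It suffices to find an integer $A\geq1$ such that
\begin{equation}
\label{eq:goal}
 \text{for each }\vecb b\in S,\text{ we have }\ell(\vecb b)+sA\in E\text{ for all sufficiently large integers }s.
\end{equation}
Indeed, $E$ then contains all large members of each class modulo $A$ that it meets.

Take a sequence in $S$ along which $\ell$ is positive and strictly increasing. Every sequence of nonnegative integers has a nondecreasing subsequence, so we may assume that each $\varphi_j$ is nondecreasing along it (this is Dickson's lemma \cite{dickson}). Its first two terms $\vecb a,\vecb a'$ satisfy
\[
 0<\ell(\vecb a)<\ell(\vecb a'),\qquad \vecb a'-\vecb a\in C.
\]

First suppose that $\vecb0\notin X$. Then some integer linear form takes a constant value $c\geq1$ on $X$, so any prime dividing an integer point of $X$ divides $c$. For $\vecb b\in S$ and $s\in\Z_{\geq0}$, the vector $\vecb b+sc(\vecb a'-\vecb a)$ lies in $X\cap C$ and is congruent to $\vecb b$ both modulo $c$ and modulo $M$. It is therefore primitive and lies in $S$. This gives \eqref{eq:goal} with $A=c\,\ell(\vecb a'-\vecb a)$.

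Now suppose that $\vecb0\in X$, so that $X\cap C$ is a convex cone. The primitive vectors $\vecb a,\vecb a'$ are neither equal nor opposite, so they are not parallel. Thus $\vecb u=\ell(\vecb a')\vecb a$ and $\vecb u'=\ell(\vecb a)\vecb a'$ are distinct integer points of this cone with $\ell(\vecb u)=\ell(\vecb u')>0$. Let $\vecb v$ be the primitive vector in the direction of $\vecb u'-\vecb u$. Then $\ell(\vecb v)=0$, and $\vecb u+\vecb v\in[\vecb u,\vecb u']\subseteq X\cap C$. Put $A=M\ell(\vecb u)$. For $\vecb b\in S$ and large $s$, the vectors
\begin{equation}
\label{eq:segment}
 \lam_h=\vecb b+M(s\vecb u+h\vecb v),\qquad h\in\Z,
\end{equation}
are congruent to $\vecb b$ modulo $M$, and they lie in $X\cap C$ when $0\leq h\leq s$. The form $\ell$ takes the same value $N=\ell(\vecb b)+sA$ on all of them, so only prime factors of $N$ can divide them.

A prime $p\mid M$ divides no $\lam_h$, because $\vecb b$ is primitive. A prime $p\nmid M$ divides $\lam_h$ for at most one class of $h$ modulo $p$, because $\lam_h-\lam_{h'}=M(h-h')\vecb v$ and $\vecb v$ is primitive. By Lemma \ref{lem:two}, some $\lam_h$ with $0\leq h<2N/q(N)$ is primitive. As $s\to\infty$ we have $N/s\to A$ and $q(N)\to\infty$, so eventually $h\leq s$. Then $\lam_h\in S$ and $N\in E$, which is \eqref{eq:goal}.
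\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:rpa}]
There is a ball on which $f<1$. If $d(\lam)\geq1$, this ball fits in a slab of width $1/\|\lam\|_2$, which is possible for only finitely many $\lam$. Setting aside these $\lam$ and the single value $0$, we must show that
\[
 \{1/d(\lam):\lam\text{ primitive},\ 0<d(\lam)<1\}
\]
differs in finitely many elements from a finite union of progressions with positive rational parameters.

Let $M$ be a common denominator of the coordinates of the low vertices. We treat each residue class of $\lam$ modulo $M$ separately. On such a class the numbers $\theta_{\vecb z}$ are rational constants. If one of them is $0$, the class contributes nothing, by Lemma \ref{lem:formula}. Otherwise \eqref{eq:affine} is a fixed system of rational linear equations in $\lam$, with solution set $X$, and \eqref{eq:F} is the maximum of fixed rational linear forms $\ell_1,\ldots,\ell_J$. Let $S_j$ be the set of primitive vectors of the class that lie in $X$ and in the cone
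\[
 C_j=\{\vecb x\in\R^m:\ell_j(\vecb x)\geq\ell_i(\vecb x)\text{ for all }i\}.
\]
By Lemma \ref{lem:formula}, the class contributes exactly $\bigcup_{j=1}^J\bigl(\ell_j(S_j)\cap(1,\infty)\bigr)$. By Lemma \ref{lem:values}, this set has the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The subtorus $U$ is the image of a rational subspace $V\subseteq\R^n$. A basis of the lattice $V\cap\Z^n$ gives an isomorphism $\T^m\to U$ whose coordinates are integer linear forms $\iota_1,\ldots,\iota_n$, all nonzero because $U$ is proper. In these coordinates the distance to $(1/2,\ldots,1/2)$ is
\[
 f(\vecb x)=\max_{1\leq i\leq n}\left|\{\iota_i(\vecb x)\}-\tfrac12\right|.
\]
Cut $[0,1]^m$ along the hyperplanes $\iota_i(\vecb x)\in\frac12\Z$, so that all $n$ terms are affine on each cell. Then cut each cell along the hyperplanes where two distinct such affine functions agree. This shows that $f$ is rational piecewise-affine. We have $\min f=D(U)$, and $\cV_f$ differs from $\cS_{m-1}(U)$ at most by the value $1/2$ of the non-proper subtori. Theorem \ref{thm:rpa} now gives the result.
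\end{proof}

\section*{Disclosure on the use of AI}
The argument and the text of this note were produced by Claude, an AI model.

\end{document}
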